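\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The optimal constant in the quantum energy inequality]
{The optimal constant in the quantum energy inequality and the parity of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum energy inequality, optimal constant, free scalar field, Hadamard state, Carleman kernel}
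\subjclass[2020]{81T05, 26D10, 42C40}

\begin{abstract}
Let $\rho$ be the expected energy density, along an inertial worldline, of the free scalar
field in $d$-dimensional Minkowski space, $d\ge 3$. The Fewster--Eveson inequality states that
$$
  \int_{\RR} g(t)^2\rho(t)\,dt \ge - c_d \int_{\RR}\bigl|(-\p_t^2)^{d/4}g(t)\bigr|^2dt,
  \qquad c_d=\frac{|\mathbb{S}^{d-2}|}{2d\,(2\pi)^{d-1}},
$$
for all Hadamard states and all real test functions $g$. We prove that, for every mass, the
constant $c_d$ is optimal if and only if $d$ is odd. In odd dimensions it is approached by
superpositions of the vacuum and a two-particle vector. In even dimensions it can be lowered by a
factor independent of $g$ and of the state, but not below $0.72\,c_d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides in which dimensions the standard lower bound on the time averaged energy
density of a free quantum field has the best possible constant. We begin by recalling the bound
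and what is known about its sharpness.

Let $\phi$ be the real, minimally coupled scalar field of mass $\mu\ge0$ in Minkowski space of
spacetime dimension $d$. Denote by $\rho(t)$ the expectation, in a Hadamard state, of its normal
ordered energy density at the point $(t,0)$. Although the classical energy density is a sum of
squares, $\rho$ can be negative \cite{EGJ}. Lower bounds for its time averages, called quantum
energy inequalities, go back to Ford \cite{Fo} and Ford and Roman \cite{FR}; see \cite{F12,KS} for
surveys and applications. For $\wh g(u)=\int g(t)e^{-iut}dt$, put
$$
  E(g):=\frac1{2\pi}\int_{\RR}|u|^d|\wh g(u)|^2du,\qquad
  \kappa_d:=\frac{|\mathbb{S}^{d-2}|}{2(2\pi)^{d-1}},\qquad c_d:=\frac{\kappa_d}{d}.
$$
The inequality of Fewster and Eveson \cite{FE}, in the rigorous form of Fewster \cite{F00}, reads
\begin{equation}\label{eq:FE}
  \int_{\RR} g(t)^2\rho(t)\,dt\ge -c_d\,E(g)\qquad\hbox{for all real } g\in C_c^\infty(\RR).
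\end{equation}
It holds for every $\mu\ge0$ if $d\ge3$. For instance, $c_3=1/(12\pi)$ and $c_4=1/(16\pi^2)$.
We write the optimal constant in \eqref{eq:FE} as $\theta_d c_d$, that is,
$$
  \theta_d=\theta_d(\mu):=\sup\ \frac{-\int_\RR g^2\rho\,dt}{c_dE(g)}\le 1,
$$
where the supremum is over all Hadamard states and all real nonzero $g\in C_c^\infty(\RR)$.

For the massless field in two dimensions, Flanagan \cite{Fl} found the optimal bound, and it is
$2/3$ of the one in \eqref{eq:FE}. His argument rests on the conformal symmetry of that case and
was extended to two-dimensional conformal field theories in \cite{FH}. Fewster and Eveson did not
expect their bound to be optimal, and they asked for optimal bounds in higher dimensions
\cite[Section VI]{FE}; the lack of such bounds is pointed out again in \cite[Section 5.2]{F12}.
To our knowledge, $\theta_d$ has not been determined in the literature for any $d\ge3$. The familiar
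comparisons, made for $d=4$, leave a wide margin. The Casimir energy density reaches between
$3\%$ and $7\%$ of what \eqref{eq:FE} allows \cite[Section 1.3]{F12}, and the numerical estimate
of the optimal bound for Lorentzian averaging in \cite{FFR} is about one ninth of the
Fewster--Eveson value. Recent work \cite{FT,FL} evaluates and improves the corresponding bounds on
accelerated and rotating worldlines, but leaves the constant in \eqref{eq:FE} unchanged.

Our main result is that the answer depends on the parity of $d$. For every $\mu\ge0$,
\begin{equation}\label{eq:odd}
  \theta_d=1,\qquad d=3,5,7,\ldots,
\end{equation}
so that the optimal constant in odd dimensions is exactly $c_d$, whereas
\begin{equation}\label{eq:even}
  \frac{\pi}{4}\,(d-1)\left(\frac{\Gamma(d-\frac12)}{\Gamma(d)}\right)^2\le\theta_d<1,
  \qquad d=4,6,8,\ldots.
\end{equation}
The left hand side of \eqref{eq:even} increases from $75\pi^2/1024=0.722\ldots$ to $\pi/4$.
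The upper bound says that \eqref{eq:FE} can be improved, in particular in four dimensions, by one
factor for all sampling functions at once. We do not find the exact value of $\theta_d$ for even
$d\ge 4$. We also show that, for a fixed $g\neq0$, the bound \eqref{eq:FE} is not sharp in any
dimension. Thus \eqref{eq:odd} is a statement about the constant, and a saturating sequence has to
vary the sampling function along with the state.

The lower bounds are obtained from superpositions of the vacuum and a two-particle vector. Such
states are a classical source of negative energy; see, for example, \cite{FHR} and
\cite[Section 1.2]{F12}. We pair them with small perturbations of the monomial $t^j$,
$j=\lfloor (d-1)/2\rfloor$, which can be cut off at an arbitrarily small cost in $E$. The problem
then becomes one about the angle between two functions on a quadrant. When $d$ is odd, the
Carleman kernel $1/(p+q)$, used as the two-particle wave function, makes this angle zero. For the
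upper bound in \eqref{eq:even} we observe that a state which nearly saturates \eqref{eq:FE} is
nearly annihilated by many smeared fields, so that these fields must nearly commute. In even
dimensions their commutator is given by a differential operator, and we show that it cannot be
small at most positions and scales.

Section 2 collects the facts on the point-split energy density that we need. The equality
\eqref{eq:odd} and the lower bound in \eqref{eq:even} are proved in Section 3. The upper bound is
proved in Section 4, apart from a compactness lemma whose proof occupies Section 5.

\section{The point-split energy density}

From now on $d\ge3$. A state is Hadamard if its two-point function $W$ differs from that of the
vacuum, $W_0$, by a smooth function. The difference is real and symmetric, since the commutator
does not depend on the state. We set
$$
  S(t,t'):=\frac1{2\kappa_d}\bigl(\p_t\p_{t'}+\nabla_x\cdot\nabla_{x'}+\mu^2\bigr)(W-W_0)
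  \bigl((t,x),(t',x')\bigr)\Big|_{x=x'=0},
$$
so that $\rho(t)=\kappa_dS(t,t)$.

\begin{defn}
A real symmetric $S\in C^\infty(\RR^2)$ is \emph{admissible} if the Hermitian form
$$
  N(f,\wt f):=\int_0^\infty\omega^{d-1}\,\overline{\wh f(\omega)}\,\wh{\wt f}(\omega)\,d\omega
   +\iint S(t,t')\,\overline{f(t)}\,\wt f(t')\,dt\,dt'
$$
is nonnegative on the complex space $C_c^\infty(\RR)$. We write $N(f):=N(f,f)$.
\end{defn}

The kernel of a Hadamard state is admissible. Indeed, smear each of the fields $\p_t\phi$,
$\p_{x_l}\phi$ and $\mu\phi$ with $\bar f(t)$ times an approximate delta function in $x$, and use
the positivity of the state. Adding the results and passing to the limit gives
$$
  \int_\mu^\infty\omega^2(\omega^2-\mu^2)^{\frac{d-3}2}|\wh f(\omega)|^2d\omega
   +\iint S(t,t')\overline{f(t)}f(t')\,dt\,dt'\ge0,
$$
and $\omega^2(\omega^2-\mu^2)^{(d-3)/2}\le\omega^{d-1}$ because $d\ge3$.

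Let $e_\alpha(t):=e^{-i\alpha t}$. The following identity is the proof of \eqref{eq:FE} in
\cite{FE,F00}, with the discarded term retained.

\begin{lem}\label{lem:defect}
For an admissible $S$ and a real $g\in C_c^\infty(\RR)$,
\begin{equation}\label{eq:defect}
  \CD(g,S):=\int_\RR g(t)^2S(t,t)\,dt+\frac1dE(g)=\frac1\pi\int_0^\infty N(ge_\alpha)\,d\alpha .
\end{equation}
\end{lem}

\begin{proof}
The first term of $N$ contributes
\begin{equation}\label{eq:Equad}
  \frac1\pi\int_0^\infty\!\!\int_0^\infty\omega^{d-1}|\wh g(\omega+\alpha)|^2d\omega\,d\alpha
  =\frac1{\pi d}\int_0^\infty u^d|\wh g(u)|^2du=\frac1dE(g).
\end{equation}
The second term is an even function of $\alpha$. Its integral over $(0,\infty)$ is therefore half
of that over $\RR$, and equals $\pi\int g^2S(t,t)\,dt$ by Fourier inversion.
\end{proof}

The antisymmetric part of $N$ is the commutator, in which $S$ cancels:
\begin{equation}\label{eq:Z}
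  Z(f,\wt f):=N(\bar f,\wt f)-N(\bar{\wt f},f)
   =\int_\RR\sgn(\omega)|\omega|^{d-1}\,\wh f(-\omega)\,\wh{\wt f}(\omega)\,d\omega .
\end{equation}
It obeys an uncertainty relation.

\begin{lem}\label{lem:uncertainty}
If $N(f),N(\wt f)\le\ve$ and $|Z(f,\bar f)|,|Z(\wt f,\bar{\wt f})|\le L$, then
$$
  |Z(f,\wt f)|\le2\sqrt{\ve(\ve+L)}.
$$
\end{lem}

\begin{proof}
We have $N(\bar f)=N(f)+Z(f,\bar f)\le\ve+L$, and the same holds for $\wt f$. Now apply the
Cauchy--Schwarz inequality to the two terms in the definition of $Z$.
\end{proof}

As a first consequence, no single sampling function is extremal in \eqref{eq:FE}.

\begin{prop}\label{prop:fixed}
For each real nonzero $g\in C_c^\infty(\RR)$, we have $\inf_S\CD(g,S)>0$, where the infimum is over
all admissible kernels.
\end{prop}

\begin{proof}
The function
$$
 Z(ge_\alpha,ge_{\alpha'})=\int_\RR\sgn(\omega)|\omega|^{d-1}\,\wh g(\alpha-\omega)\,
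 \wh g(\alpha'+\omega)\,d\omega
$$
is entire in $(\alpha,\alpha')$, and it is positive if $\alpha'=-\alpha$ and $\alpha$ is large. Hence
it is bounded away from zero on a product $I\times I'$ of compact intervals of positive length in
$(0,\infty)$. By Lemma \ref{lem:uncertainty} there is a $c>0$, independent of $S$, such that
$\max\{N(ge_\alpha),N(ge_{\alpha'})\}\ge c$ on $I\times I'$. Thus $N(ge_\alpha)\ge c$ on all of $I$ or on
all of $I'$, and the claim follows from \eqref{eq:defect}.
\end{proof}

\section{Lower bounds and the optimal constant in odd dimensions}

In this section $j:=\lfloor(d-1)/2\rfloor$. We first show that the monomial $t^j$ can be used as
part of a sampling function at no cost.

\begin{lem}\label{lem:cutoff}
For each $L\ge1$ there is a $\chi_L\in C_c^\infty(\RR)$ with $0\le\chi_L\le1$ and $\chi_L=1$ on
$[-L,L]$, such that $E(t^j\chi_L)\to0$ as $L\to\infty$.
\end{lem}

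\begin{proof}
Fix $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
$v_T(t)=t^j\chi(t/T)$ and $F(u)=|u|^{d/2}\wh{v_1}(u)\in L^2(\RR)$. Then
$$
  |u|^{d/2}\wh{v_T}(u)=T^{j+1-d/2}F(Tu).
$$
If $d$ is even, the exponent of $T$ is $0$ and $E(v_T)=E(v_1)/T$. If $d$ is odd, the exponent is
$1/2$, and the functions $T^{1/2}F(Tu)$ tend weakly to zero in $L^2(\RR)$ as $T\to\infty$. By Mazur's
lemma, some finite convex combination of the $v_T$ with $T\ge L$ has $E\le1/L$. It has the required
form.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and the norm of
$L^2((0,\infty)^2)$.

\begin{prop}\label{prop:angle}
Let $K\in C_c^\infty((0,\infty)^2)$ be real and symmetric, let $H\in C_c^\infty(0,\infty)$ be real,
and suppose that neither vanishes identically. Define
$$
  X(p,q):=q^{-\frac{d-1}2}\,\p_p^jK(p,q),\qquad Y(p,q):=q^{\frac{d-1}2}H(p+q).
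$$
Then, for every $\mu\ge0$,
\begin{equation}\label{eq:angle}
  \theta_d(\mu)\ge\frac{\langle X,Y\rangle^2}{\|X\|^2\|Y\|^2}.
\end{equation}
Only superpositions of the vacuum and a two-particle vector are needed for this bound.
\end{prop}

\begin{proof}
Assume first that $\mu=0$. In terms of annihilation operators with
$[a(k),a^*(k')]=\delta(k-k')$,
$$
  \phi(t,x)=\int_{\RR^{d-1}}\bigl(a(k)e^{-i|k|t+ik\cdot x}+\mathrm{h.c.}\bigr)
  \frac{dk}{\sqrt{2|k|(2\pi)^{d-1}}}.
$$
The spherical harmonics $Y_0=|\mathbb{S}^{d-2}|^{-1/2}$ and $Y_l(\xi)=\sqrt{d-1}\,\xi_lY_0$,
$1\le l\le d-1$, are orthonormal on $\mathbb{S}^{d-2}$. For $p>0$ let
$$
  b_l(p):=\pm i\,p^{\frac{d-2}2}\int_{\mathbb{S}^{d-2}}a(p\xi)Y_l(\xi)\,d\xi,
$$
with the minus sign for $l=0$ and the plus sign otherwise. Then
$[b_l(p),b_{l'}^*(q)]=\delta_{ll'}\delta(p-q)$. At $x=0$ we have $\p_t\phi=\kappa_d^{1/2}\Phi_0$ and
$\p_{x_l}\phi=(\kappa_d/(d-1))^{1/2}\Phi_l$, where
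$$
  \Phi_l(t):=\int_0^\infty p^{\frac{d-1}2}\bigl(b_l(p)e^{-ipt}+b_l^*(p)e^{ipt}\bigr)dp .
$$
So the energy density is $\kappa_d$ times a convex combination of the Wick squares
${:}\Phi_l^2{:}$.

Let $\Omega$ be the vacuum vector, $\psi(p,q):=(pq)^{-(d-1)/2}K(p,q)$, and
$$
  \Psi:=\Omega+\frac\ve2\sum_{l=0}^{d-1}\iint\psi(p,q)\,b_l^*(p)b_l^*(q)\,\Omega\,dp\,dq .
$$
The wave functions are smooth and compactly supported, so $\Psi/\|\Psi\|$ is a Hadamard state.
Since $b_l(p)b_l(q)\Psi=\ve\psi(p,q)\Omega$ and $b_l(p)\Psi=\ve\int\psi(p,q)b_l^*(q)\Omega\,dq$, all the
Wick squares have the same expectation, and
\begin{equation}\label{eq:rho}
  \rho(t)=\kappa_d\,\frac{2\ve\,U(t)+2\ve^2V(t)}{1+\frac d2\ve^2\|\psi\|^2},
\end{equation}
where $U$ and $V$ are the Schwartz functions
$$
  U(t):=\iint K(p,q)\cos\bigl((p+q)t\bigr)dp\,dq,\qquad
  V(t):=\int q^{1-d}\Bigl|\int K(p,q)e^{-ipt}dp\Bigr|^2dq .
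$$

Let $h$ be the real Schwartz function with $\wh h(u)=-i^jH(u)$ for $u>0$, and take
$g=t^j\chi_L+\ve h$. This is allowed, since $\int g^2\rho$ and $E(g)$ are continuous in the Schwartz
topology. As $L\to\infty$, Lemma \ref{lem:cutoff} and \eqref{eq:Equad} give
$$
  E(g)\to\ve^2E(h)=\frac{d\,\ve^2}\pi\|Y\|^2,\qquad
  \int g^2\rho\,dt\to\int(t^j+\ve h)^2\rho\,dt .
$$
The Fourier transform of $U$ vanishes near the origin, so $\int t^{2j}U\,dt=0$. Integration by parts
in $p$ and Plancherel's theorem show that
$$
  \int t^jh\,U\,dt=\operatorname{Re}\iint K(p,q)\,i^j\,\wh h^{(j)}(p+q)\,dp\,dq=-\langle X,Y\rangle,
  \qquad\int t^{2j}V\,dt=2\pi\|X\|^2 .
$$
By \eqref{eq:rho}, therefore,
$$
  \int(t^j+\ve h)^2\rho\,dt=-4\kappa_d\ve^2\bigl(\langle X,Y\rangle-\pi\|X\|^2\bigr)+O(\ve^3).
$$
Letting $\ve\to0$ we obtain
$$
  \theta_d(0)\ge\frac{4\pi\langle X,Y\rangle-4\pi^2\|X\|^2}{\|Y\|^2}.
$$
Multiplying $K$ by $\langle X,Y\rangle/(2\pi\|X\|^2)$ turns this into \eqref{eq:angle}.

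Now let $\mu>0$. By scaling, $\theta_d(\mu)$ has the same value for all $\mu>0$. Keep a compactly
supported $g$ and the vector $\Psi$ fixed, and regard $\Psi$ as a state of the field of mass $\mu$.
Its energy density is given by integrals over a compact set of nonzero momenta, whose integrands
depend continuously on $\mu\ge0$. Hence it tends to \eqref{eq:rho}, locally uniformly in $t$, as
$\mu\to0$. This proves \eqref{eq:angle} for $\mu>0$.
\end{proof}

We apply the proposition to truncations of the wave function $\psi(p,q)=(p+q)^{-b}$, where
$$
  b:=\frac{d+1}2-j=\begin{cases}1,&d\hbox{ odd},\\ 3/2,&d\hbox{ even}.\end{cases}
$$
The logarithmic truncation is the one familiar from the sharpness of the inequalities of Hilbert
and Hardy \cite[Chapter IX]{HLP}.

\begin{lem}\label{lem:beta}
For every $\mu\ge 0$,
\begin{equation}\label{eq:beta}
  \theta_d(\mu)\ge
  \frac{\Bigl(\int_0^1y^{j+\frac{d-1}2}(1-y)^{b-1}dy\Bigr)^2}
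  {\int_0^1y^{2j}(1-y)^{2b-2}dy\ \int_0^1y^{d-1}dy}.
\end{equation}
\end{lem}

\begin{proof}
Write $u=p+q$ and $y=q/u$, so that $dp\,dq=u\,du\,dy$. Note that $(d-1)/2=j+b-1$. With
$(b)_j=b(b+1)\cdots(b+j-1)$, we have
\begin{equation}\label{eq:identity}
  \p_p^j\bigl[p^{j+b-1}u^{-b}\bigr]=(b)_j\,p^{b-1}q^j\,u^{-b-j}=(b)_j\,\frac{y^j(1-y)^{b-1}}u .
\end{equation}
For $p<q$ this follows by expanding $u^{-b}$ in powers of $p/q$ and using
$(b)_r(b+r)_j=(b)_j(b+j)_r$. It extends to all $p,q>0$ by analyticity.

Fix a real nonzero $\eta\in C_c^\infty(-1,1)$. For $\Lambda\ge1$ put
$\eta_\Lambda(u)=\eta(\Lambda^{-1}\log u)$ and
$$
  K(p,q)=\eta_\Lambda(u)\,(pq)^{\frac{d-1}2}u^{-b},\qquad H(u)=\eta_\Lambda(u)\,u^{-\frac{d+1}2}.
$$
The support of $K$ meets the axes, but \eqref{eq:angle} is still valid. To see this, multiply $K$ by
$\zeta(p/\delta)\zeta(q/\delta)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on
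$[1,\infty)$. For fixed $\Lambda$, the $r$-th derivative in $p$ of $\eta_\Lambda(u)p^{j+b-1}u^{-b}$ is
$O(p^{j-r})$ for $0\le r\le j$. Hence the corresponding functions $X$ are uniformly bounded, are
supported in a fixed bounded set, and converge pointwise as $\delta\to0$. So they converge in $L^2$.

For $1\le r\le j$ we have $\eta_\Lambda^{(r)}(u)=O(\Lambda^{-1}u^{-r})$ and
$\p_p^{j-r}[p^{j+b-1}u^{-b}]=O(u^{r-1})$, uniformly in $\Lambda$. By the Leibniz rule and
\eqref{eq:identity},
$$
  X=(b)_j\,\frac{\eta_\Lambda(u)}u\,y^j(1-y)^{b-1}+O\Bigl(\frac1{\Lambda u}\Bigr),\qquad
  Y=\frac{\eta_\Lambda(u)}u\,y^{\frac{d-1}2},
$$
where the error term is supported in $|\log u|\le\Lambda$. Its norm is thus $O(\Lambda^{-1/2})$, while
$\int\eta_\Lambda(u)^2du/u=\Lambda\int\eta^2$. Letting $\Lambda\to\infty$ in \eqref{eq:angle} gives
\eqref{eq:beta}.
\end{proof}

\begin{thm}\label{thm:odd}
Let $d\ge3$ be odd and $\mu\ge0$. Then the constant $c_d$ in \eqref{eq:FE} is optimal. More
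precisely, for each $\theta<1$ there are a real $g\in C_c^\infty(\RR)$ and a Hadamard state, which is
a superposition of the vacuum and a two-particle vector, such that
$$
  \int_\RR g(t)^2\rho(t)\,dt<-\theta\,c_d\,E(g).
$$
\end{thm}

\begin{proof}
Here $b=1$ and $2j=d-1$, so the three integrals in \eqref{eq:beta} are all equal to $1/d$. Hence
$\theta_d\ge1$, and $\theta_d\le 1$ by \eqref{eq:FE}.
\end{proof}

For $\mu>0$, the paper \cite{FE} also gives a finer bound, in which $|u|^d$ is multiplied by a
function of $|u|/\mu$ with values in $[0,1]$. By Theorem \ref{thm:odd}, in odd dimensions that bound
cannot be multiplied by a constant less than $1$ either.

\begin{thm}\label{thm:even-lower}
Let $d\ge4$ be even and $\mu\ge0$. Then
$$
  \theta_d\ge\frac\pi4\,(d-1)\left(\frac{\Gamma(d-\frac12)}{\Gamma(d)}\right)^2\ge\frac{75\pi^2}{1024}.
$$
\end{thm}

\begin{proof}
Now $b=3/2$ and $2j=d-2$, and the right hand side of \eqref{eq:beta} is
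$d\,B(d-\frac12,\frac32)^2/B(d-1,2)$, where $B$ is the beta function. This is the stated expression.
When $d$ is replaced by $d+1$, the expression is multiplied by $(d-\frac12)^2/(d(d-1))>1$. Its value
at $d=4$ is $75\pi^2/1024$.
\end{proof}

\begin{rem}\label{rem:sign}
If $j$ is even, in particular if $d\equiv1\pmod4$, these bounds hold even when the supremum is
restricted to $g\ge0$. In the proof of Proposition \ref{prop:angle}, approximate $h$ by a compactly
supported function and use $g=t^j\chi_L+\tau\chi(t/L)+\ve h$ with a small $\tau>0$. This function is
nonnegative for large $L$ and small $\ve$. Moreover $E(\chi(\cdot/L))\to0$ and
$\int(t^j+\tau)^2U\,dt=0$, and the coefficient of $\ve^2$ is continuous in $h$ and $\tau$. If $j$ is odd,
our functions $g$ change sign, and we make no claim about the supremum over $g\ge0$.
\end{rem}

\section{The improved inequality in even dimensions}

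In this section and the next, $d=2n$ with $n\ge2$, so that $E(g)=\int|g^{(n)}|^2dt$. The letter $C$
denotes constants that do not depend on $g$ or $S$.

\begin{thm}\label{thm:even}
Let $d\ge4$ be even. There is a $\delta_d>0$ such that
$$
  \CD(g,S)\ge\delta_d\,E(g)
$$
for all admissible $S$ and all real $g\in C_c^\infty(\RR)$. Consequently, for every $\mu\ge0$ and every
Hadamard state,
$$
  \int_\RR g(t)^2\rho(t)\,dt\ge-(1-d\,\delta_d)\,c_d\,E(g).
$$
\end{thm}

To prove it, we write $\CD$ and $E$ as integrals over positions and scales and compare the
integrands. For $z=(x,a)\in\RR\times(0,\infty)$, let $d\nu(z)=a^{-2}dx\,da$ and
$$
  g_z(t):=a^{\frac12-n}g(x+at),\qquad S_z(t,t'):=a^{2n}S(x+at,x+at').
$$
Then $(g_{(x,a)})_{(y,s)}=g_{(x+ay,\,as)}$. If $S$ is admissible, so is $S_z$, and its form $N_z$
satisfies
\begin{equation}\label{eq:cov}
  N_z(g_z\psi)=N\bigl(g\,\psi^z\bigr),\qquad\psi^z(t):=a^{-1/2}\psi\bigl((t-x)/a\bigr).
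\end{equation}

Let $\CA$ be the space of functions $\psi$ with $\wh\psi\in C_c^\infty(-\infty,0)$. For $\psi\in\CA$, put
$C_\psi:=\frac12\int_0^\infty|\wh\psi(-s)|^2ds/s$. Fix a sequence $\psi_1,\psi_2,\ldots$ in $\CA$ whose
Fourier transforms are dense in $C_c^\infty(-\infty,0)$, and numbers $w_i>0$ with
$\sum_iw_iC_{\psi_i}\le1$. Define
$$
  \Delta(g,S):=\sum_{i=1}^\infty w_i\,N(g\psi_i).
$$
The next lemma is Calder\'on's formula for the form $N$.

\begin{lem}\label{lem:calderon}
For an admissible $S$ and a real $g\in C_c^\infty(\RR)$,
$$
  \int\Delta(g_z,S_z)\,d\nu(z)\le\CD(g,S).
$$
\end{lem}

\begin{proof}
For $\psi\in\CA$,
$$
  g\,\psi^z=\frac{a^{1/2}}{2\pi}\int_0^\infty\wh\psi(-a\alpha)\,e^{i\alpha x}\,ge_\alpha\,d\alpha .
$$
Plancherel's theorem in $x$, for functions with values in the Hilbert space defined by $N$, gives
$$
  \int_\RR N(g\psi^z)\,dx=\frac a{2\pi}\int_0^\infty|\wh\psi(-a\alpha)|^2N(ge_\alpha)\,d\alpha .
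$$
Integrating against $a^{-2}da$ and using \eqref{eq:defect} and \eqref{eq:cov}, we find
$\int N_z(g_z\psi)\,d\nu=C_\psi\CD(g,S)$. It remains to sum over $\psi=\psi_i$ with the weights $w_i$.
\end{proof}

To decompose $E$, fix a real $\varphi\in C_c^\infty(-1,1)$ with $\int_0^\infty s|\wh\varphi(s)|^2ds=1$, and
define for $g\in C^{n-1}(\RR)$ the wavelet coefficient
$$
  \beta(g):=\int_\RR g^{(n-1)}(t)\,\varphi''(t)\,dt .
$$
It vanishes on polynomials of degree at most $n$. For $g\in C_c^\infty(\RR)$ we have
$\beta(g_z)=-\int g^{(n)}(\varphi')^z\,dt$, and Plancherel's theorem gives
\begin{equation}\label{eq:wavelet}
  \int\beta(g_z)^2d\nu(z)=E(g).
\end{equation}

We shall compare $\beta(g)$ with two other kinds of quantities. The first measures the size of $g$
modulo polynomials:
$$
  G_0(g):=\min_{\ell\ \mathrm{affine}}\bigl\|g^{(n-1)}-\ell\bigr\|_{C^{1/4}[-1,1]},\qquad
  G(g)^2:=\sum_{l=0}^\infty4^{-l}\,G_0\bigl(g_{(0,2^l)}\bigr)^2 ,
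$$
where $C^{1/4}$ is the H\"older space. Clearly $|\beta(g)|\le CG(g)$. The second kind detects isolated
jumps of $g^{(n)}$. With $R:=32$, let
$$
  \Sigma_T(g):=\int_{-T}^T\beta\bigl(g_{(y,1)}\bigr)^2dy,\qquad
  A(g):=\min_{|y|\le R/2}\Sigma_2\bigl(g_{(y,R)}\bigr).
$$
For $\gamma>0$, we call $g$ \emph{$\gamma$-regular} if
\begin{equation}\label{eq:regular}
  |\beta(g)|\ge\gamma\,G(g)\qquad\hbox{and}\qquad A(g)\le16\,\Sigma_R(g).
\end{equation}

\begin{lem}\label{lem:half}
There is a $\gamma>0$, depending only on $n$ and $\varphi$, such that for all real $g\in C_c^\infty(\RR)$,
$$
  \int_{\{z:\ g_z\ \text{is $\gamma$-regular}\}}\beta(g_z)^2d\nu(z)\ge\frac12E(g).
$$
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:G}
  \int G(g_z)^2d\nu(z)\le CE(g).
\end{equation}
Let $v=g^{(n-1)}$, so that $g_z^{(n-1)}(t)=a^{-1/2}v(x+at)$. For fixed $a$, split $v=v_1+v_2$, where
$\wh{v_1}$ is the restriction of $\wh v$ to $|\xi|\le1/a$. Let $\chi$ be as in the proof of Lemma
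\ref{lem:cutoff}. Taylor's formula for $v_1$ and the Sobolev embedding $H^{3/4}(\RR)\subset C^{1/4}(\RR)$
for $v_2$ give
$$
  G_0(g_z)^2\le Ca^3\int_{-1}^1|v_1''(x+at)|^2dt+Ca^{-1}\bigl\|\chi(\cdot)\,v_2(x+a\,\cdot)\bigr\|_{H^{3/4}}^2 .
$$
By Plancherel's theorem in $x$, the integral over $x$ of the last squared norm is a constant multiple
of
$$
  \iint(1+\tau^2)^{3/4}|\wh\chi(\tau-a\xi)|^2|\wh{v_2}(\xi)|^2d\tau\,d\xi
  \le C\int|a\xi|^{3/2}|\wh{v_2}(\xi)|^2d\xi .
$$
Therefore
$$
  \int_\RR G_0(g_z)^2dx\le\frac Ca\int_\RR\min\bigl\{|a\xi|^4,|a\xi|^{3/2}\bigr\}|\wh v(\xi)|^2d\xi,
$$
and integration against $a^{-2}da$ yields
$\int G_0(g_z)^2d\nu\le C\int\xi^2|\wh v|^2d\xi\le CE(g)$. Replacing $a$ by $2^la$ in the integrand
multiplies this integral by $2^l$. Since $\sum4^{-l}2^l<\infty$, we get \eqref{eq:G}. It follows that,
for a small enough $\gamma$, the points $z$ at which $g_z$ violates the first condition in
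\eqref{eq:regular} contribute at most $E(g)/4$ to \eqref{eq:wavelet}.

Next fix $a$, and let $F_a$ be the set of $x$ for which $g_{(x,a)}$ violates the second condition. For
$x'\in\RR$, let $J$ be the interval of length $Ra$ centered at $x'$. If $F_a\cap J$ contains a point
$x_0$, then
$$
  \int_{F_a\cap J}\beta(g_{(x,a)})^2dx\le a\,\Sigma_R(g_{(x_0,a)})\le\frac a{16}A(g_{(x_0,a)})
  \le\frac a{16}\Sigma_2(g_{(x',Ra)}).
$$
The inequality between the outer terms is trivial if $F_a\cap J$ is empty. Integrating it over $x'$ and
dividing by $Ra$, we obtain
$$
  \int_{F_a}\beta(g_{(x,a)})^2dx\le\frac1{4R}\int_\RR\beta(g_{(x,Ra)})^2dx .
$$
By \eqref{eq:wavelet}, the integral of the right hand side against $a^{-2}da$ is $E(g)/4$. This proves
the lemma.
\end{proof}

The remaining ingredient is a pointwise estimate, which is proved in the appendix.

\begin{lem}\label{lem:key}
For each $\gamma>0$ there is a $\delta>0$ such that
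$$
  \Delta(g,S)\ge\delta\,\beta(g)^2
$$
for all admissible $S$ and all real $\gamma$-regular $g\in C_c^\infty(\RR)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Take $\gamma$ from Lemma \ref{lem:half} and $\delta$ from Lemma \ref{lem:key}. By Lemma
\ref{lem:calderon},
$$
  \CD(g,S)\ge\int\Delta(g_z,S_z)\,d\nu
  \ge\delta\int_{\{z:\ g_z\ \text{is $\gamma$-regular}\}}\beta(g_z)^2d\nu\ge\frac\delta2E(g).
$$
The second assertion follows from \eqref{eq:defect}, since $\rho(t)=\kappa_dS(t,t)$.
\end{proof}

Theorems \ref{thm:odd}, \ref{thm:even-lower} and \ref{thm:even} together give the following.

\begin{cor}
Let $d\ge3$ and $\mu\ge0$. The constant in the Fewster--Eveson inequality \eqref{eq:FE} is optimal if
and only if $d$ is odd. For $d=4$, the optimal constant satisfies
$$
  \frac{75}{16384}\le\theta_4c_4<\frac1{16\pi^2}.
$$
\end{cor}

Lemma \ref{lem:key} is proved by compactness, so it gives no numerical value for $\delta_d$. An explicit
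upper bound for $\theta_d$ that is less than $1$, and the exact value of $\theta_d$, remain to be found
for even $d\ge4$.

\section{Appendix: Proof of Lemma \ref{lem:key}}

We start by writing the commutator in a form that needs only $n-1$ derivatives of $g$. For smooth
functions, let
$$
  [f,\wt f]_s(t):=\p_u^s\bigl(f(t-u)\wt f(t+u)\bigr)\big|_{u=0}
  =(\p_{t'}-\p_t)^sf(t)\wt f(t')\big|_{t'=t}
$$
be the Hirota derivative. Since $d=2n$, formula \eqref{eq:Z} becomes
$$
  Z(f,\wt f)=2\pi\int f\,(-i\p_t)^{2n-1}\wt f\,dt=c\int[f,\wt f]_{2n-1}\,dt,\qquad
  c:=2\pi(-i/2)^{2n-1}.
$$
By the Leibniz rule, and because $[g,g]_s=0$ for odd $s$, we have
$Z(g\psi,g\wt\psi)=\CZ_{\psi,\wt\psi}(g,g)$, where
\begin{equation}\label{eq:CZ}
  \CZ_{\psi,\wt\psi}(f_1,f_2):=c\sum_{s=0}^{n-1}\binom{2n-1}{2s}\int[f_1,f_2]_{2s}\,[\psi,\wt\psi]_{2n-1-2s}\,dt .
\end{equation}
The identity $(\p_{t'}-\p_t)^2=(\p_t+\p_{t'})^2-4\p_t\p_{t'}$ shows that
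\begin{equation}\label{eq:M}
  [f_1,f_2]_{2s}=\sum_{r=0}^s\binom sr(-4)^r\bigl(f_1^{(r)}f_2^{(r)}\bigr)^{(2s-2r)} .
\end{equation}
Let $\CX$ be the space of real $f\in C^{n-1}(\RR)$ with
$$
  \|f\|_\CX:=\max_{0\le r\le n-1}\ \sup_{t\in\RR}\,(1+|t|)^{-n-\frac12}|f^{(r)}(t)|<\infty .
$$
For $f_1,f_2\in\CX$ and $s\le n-1$, formula \eqref{eq:M} defines a real tempered distribution. Hence, for
Schwartz functions $\psi$ and $\wt\psi$, \eqref{eq:CZ} defines a bounded symmetric bilinear form on $\CX$.
By dominated convergence, this form is continuous along bounded sequences in $\CX$ that converge in
$C^{n-1}$ on compact sets. If $\psi,\wt\psi\in\CA$, then the Fourier transform of $[\psi,\wt\psi]_r$ is
supported in a compact subset of $(-\infty,0)$, and so
\begin{equation}\label{eq:PP}
  \CZ_{\psi,\wt\psi}(P,P)=0\qquad\hbox{for every real polynomial $P$ of degree at most $n$}.
\end{equation}

The following proposition describes the functions for which the commutator, or its linearization at a
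polynomial, vanishes. We write $\sigma_{t_0}(t):=\sgn(t-t_0)(t-t_0)^n$.

\begin{prop}\label{prop:rigid}
Let $f\in\CX$, and let $P\ne0$ be a real polynomial of degree at most $n$.
\begin{enumerate}[\rm(i)]
\item If $\CZ_{\psi,\wt\psi}(P,f)=0$ for all $\psi,\wt\psi\in\CA$, then $f$ is a polynomial of degree at
most $n$.
\item If $\CZ_{\psi,\wt\psi}(f,f)=0$ for all $\psi,\wt\psi\in\CA$, then $f$ is a polynomial of degree at
most $n$ or a constant multiple of some $\sigma_{t_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $f_1,f_2\in\CX$ and that $\CZ_{\psi,\wt\psi}(f_1,f_2)=0$ for all $\psi,\wt\psi\in\CA$. We claim
that $[f_1,f_2]_{2s}$ is a polynomial for $0\le s\le n-1$. We have
$$
  [\psi,\wt\psi]_r(t)=\frac1{4\pi^2}\iint\bigl(i(\xi'-\xi)\bigr)^r\,\wh\psi(\xi)\,\wh{\wt\psi}(\xi')\,
  e^{i(\xi+\xi')t}d\xi\,d\xi'.
$$
Sums of tensor products are dense in $C_c^\infty((-\infty,0)^2)$. So \eqref{eq:CZ} still vanishes when
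$\wh\psi(\xi)\wh{\wt\psi}(\xi')$ is replaced by $F_1(\xi+\xi')F_2(\xi'-\xi)$, where
$F_1\in C_c^\infty(-\infty,0)$ and the test function $F_2$ is supported in a sufficiently small
neighborhood of $0$. The moments of $F_2$ of order at most $2n-1$ can be prescribed freely. It follows
that each $[f_1,f_2]_{2s}$ annihilates $\int F_1(u)e^{iut}du$, that is, its Fourier transform vanishes on
an open half-line. As the distribution is real, its Fourier transform is supported at the origin. This
proves the claim.

(i) The case $s=0$ shows that $Pf$ is a polynomial. Since $f$ is continuous, it is a rational function
without real poles. Suppose that it has a pole of order $k\ge1$ at a point $\zeta\in\mathbb C$. Then $P$
has a zero of some order $m$ at $\zeta$, and $k\le m\le n$. The leading term at $\zeta$ of the rational
function $[P,f]_{2n-2}$ is a nonzero multiple of
$$
  (t-\zeta)^{m-k-2n+2}\ \p_u^{2n-2}\bigl((1-u)^m(1+u)^{-k}\bigr)\big|_{u=0}.
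$$
The derivative is positive, because it has even order and all Taylor coefficients of
$(1+u)^m(1-u)^{-k}$ are positive. The exponent is at most $1-n<0$. So $[P,f]_{2n-2}$ has a pole, contrary
to the claim. Thus $f$ is a polynomial, and its degree is at most $n$ since $f\in\CX$.

(ii) We may assume that $f\neq0$. By the claim, $f^2$ is a polynomial. It is nonnegative and
$O(|t|^{2n+1})$, so its degree is at most $2n$ and its real zeros have even order. Suppose that it has a
nonreal zero $\zeta$ of odd order $m$. Then $m\le n$, since $\bar\zeta$ is also a zero. On an interval
without zeros, $f$ is a branch of the square root of $f^2$. We continue this branch analytically toward
$\zeta$. Along the continuation, $[f,f]_{2n-2}$ remains equal to a polynomial, and its leading term at
$\zeta$ is a nonzero multiple of
$$
  (t-\zeta)^{m-2n+2}\ \p_u^{2n-2}(1-u^2)^{m/2}\big|_{u=0}.
$$
The derivative is not zero, since $m/2$ is not an integer. Hence $m\ge2n-2$, and $m\ge2n-1$ as $m$ is odd.
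This contradicts $m\le n$, because $n\ge2$.

Consequently $f^2=Q^2$ for a real polynomial $Q$ of degree at most $n$, and $f=\pm Q$ on each component of
the set $\{Q\ne0\}\subset\RR$. Since $f\in C^{n-1}$, the choice of sign can change only at a zero of $Q$ of
order $n$. If this happens at $t_0$, then $Q$ is a multiple of $(t-t_0)^n$ and $f$ is a multiple of
$\sigma_{t_0}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Suppose that the lemma fails. Then there are admissible kernels $S_k$ and $\gamma$-regular functions $g_k$
with $\Delta(g_k,S_k)<\beta(g_k)^2/k$. In particular $G(g_k)>0$. This inequality and the conditions
\eqref{eq:regular} are invariant under multiplication of $g_k$ by a constant, so we may assume that
$G(g_k)=1$. Then $\gamma\le|\beta(g_k)|\le C$, and the forms $N_k$ of the kernels $S_k$ satisfy
\begin{equation}\label{eq:Nk}
  N_k(g_k\psi_i)\to0\quad\hbox{as }k\to\infty,\qquad i=1,2,\ldots.
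\end{equation}

We first extract a limit modulo polynomials. Fix $k$ and let $v=g_k^{(n-1)}$. For $T=1,2,4,\ldots$ we have
$G_0((g_k)_{(0,T)})\le T$. Hence there are affine functions $\ell_T$ such that, on $[-T,T]$, the function
$v-\ell_T$ is bounded by $T^{3/2}$ and has H\"older seminorm at most $T^{5/4}$. The affine function
$\ell_{2T}-\ell_T$ is $O(T^{3/2})$ on $[-T,T]$, so its value at $0$ is $O(T^{3/2})$ and its slope is
$O(T^{1/2})$. By summing geometric series, the same two bounds hold for $\ell_T-\ell_1$. Therefore
$$
  |v(t)-\ell_1(t)|\le C(1+|t|)^{3/2},\qquad t\in\RR,
$$
and $v-\ell_1$ is bounded in $C^{1/4}$ on each compact interval, uniformly in $k$. Integrating $v-\ell_1$ from
the origin $n-1$ times, we obtain
$$
  g_k=P_k+h_k,\qquad\deg P_k\le n,\qquad\|h_k\|_\CX\le C .
$$
By the Arzel\`a--Ascoli theorem, we may assume that $h_k\to h\in\CX$ in $C^{n-1}$ on compact sets. The
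quantities $\beta$, $\Sigma_R$ and $A$ are not affected by adding a polynomial of degree at most $n$, and
they are continuous under this convergence. Thus
\begin{equation}\label{eq:limit}
  |\beta(h)|\ge\gamma\qquad\hbox{and}\qquad A(h)\le16\,\Sigma_R(h).
\end{equation}

Next we pass to the limit in the commutator. Let $\lambda_k:=1+\|P_k\|_\CX$, and let $\psi$ and $\wt\psi$ be
two members of the sequence $(\psi_i)$. Then
$$
  \bigl|Z(g_k\psi,g_k\bar\psi)\bigr|=\bigl|\CZ_{\psi,\bar\psi}(g_k,g_k)\bigr|=O(\lambda_k^2),
$$
and likewise for $\wt\psi$. By \eqref{eq:Nk}, Lemma \ref{lem:uncertainty} and \eqref{eq:PP},
\begin{equation}\label{eq:small}
  \CZ_{\psi,\wt\psi}(g_k,g_k)=2\,\CZ_{\psi,\wt\psi}(P_k,h_k)+\CZ_{\psi,\wt\psi}(h_k,h_k)=o(\lambda_k).
\end{equation}
After passing to a subsequence, one of two cases occurs.

If $\lambda_k\to\infty$, we may assume that $P_k/\lambda_k\to P\ne0$. Dividing \eqref{eq:small} by $\lambda_k$
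gives $\CZ_{\psi,\wt\psi}(P,h)=0$, and by density this holds for all $\psi,\wt\psi\in\CA$. By Proposition
\ref{prop:rigid}\,(i), $h$ is a polynomial of degree at most $n$. Then $\beta(h)=0$, which contradicts
\eqref{eq:limit}.

If $\lambda_k$ is bounded, we may assume that $P_k\to P$. The function $f=P+h$ satisfies \eqref{eq:limit} in
place of $h$, and $\CZ_{\psi,\wt\psi}(f,f)=0$ for all $\psi,\wt\psi\in\CA$ by \eqref{eq:small} and density.
Since $\beta(f)\ne0$, Proposition \ref{prop:rigid}\,(ii) shows that $f$ is a nonzero multiple of some
$\sigma_{t_0}$. As $\sigma_{t_0}^{(n+1)}$ is $2\,n!$ times the unit mass at $t_0$, there is a $c_0\ne0$ such that
$$
  \beta\bigl(f_{(x,a)}\bigr)=c_0\,a^{1/2}\,\varphi\Bigl(\frac{t_0-x}a\Bigr).
$$
From $\beta(f)\ne0$ we get $|t_0|<1$, and so $|t_0-y|/R\le1$ whenever $|y|\le R/2$. It follows that
$$
  \Sigma_R(f)=c_0^2\int\varphi^2dt>0\qquad\hbox{and}\qquad A(f)=R\,c_0^2\int\varphi^2dt=32\,\Sigma_R(f).
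$$
This again contradicts \eqref{eq:limit}, and the lemma is proved.
\end{proof}

\end{document}
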